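# Locating the dimer-trimer transition of a strongly driven three-component Fermi gas to all particle-hole orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two atoms, coupled by a drive to a closed-channel dimer, in a Fermi sea of a third species. Slowinski *et al.* found that dimer and trimer trial energies cross in this model. We prove that the exact ground state changes character, and locate the change, when the drive is strong. The expansion parameter is $1/L$, where $L=\ln(2/k_FR)$ and $-R$ is the effective range of the pair. A lower bound valid for any number of particle-hole excitations determines the energy up to $O((\ln L)^7/L^3)$. The atom-dimer contact rises from nearly zero to that of a free trimer in a window of relative width $O((\ln L)^7/L^3)$. We give the position of this window in closed form, together with its leading displacement from the variational crossing. For every fixed dimer binding energy, a sufficiently strong drive puts it at negative atom-dimer scattering length. The state beyond it is a compact trimer and not a Cooper pair.

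## Introduction

The polaron goes back to Landau's description of an electron in a crystal [1]. In a spin-polarized Fermi gas an impurity is dressed by particle-hole (p-h) pairs, and a trial state with one pair describes it well [2,3]. At stronger attraction, Monte Carlo and variational calculations indicate that the impurity binds one fermion instead [4,5]. For a narrow resonance, the variational crossing moves to negative scattering length [6,7].

Establishing such a change of ground state requires a lower bound on the energy. For a point impurity in three dimensions, Moser and Seiringer proved stability and a bound that is uniform in the volume [8]. Griesemer and Linden developed a Birman-Schwinger formulation [9], which Mitrouskas used to obtain the leading weak-coupling energy in two dimensions [10]. These bounds do not resolve the crossing.

Slowinski, Servignat, Chevy and Lobo [11] introduced a composite impurity. Atoms $a$ and $b$ are driven into a dimer $d$, which interacts by contact with a sea of fermions $c$. They compared a dimer dressed by one p-h pair with an undressed trimer and found a tunable crossing. For weakly bound dimers it lies at negative atom-dimer scattering length $a_{AD}$, where they suggested a ground state made of an atom-dimer Cooper pair. Both of their energies are upper bounds, so their crossing does not locate a transition of the exact system. A related one-dimensional problem has since been treated with one pair on each branch, also variationally [12].

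In this work we solve the model of Ref. [11] asymptotically for $k_FR\to0$, without truncating the p-h expansion. The main results are the energy, Eq. (27), the step in the contact, Eq. (34), and its position, Eqs. (32) and (35). Equation (37) shows that the trimer is compact. The small parameter comes from the logarithmic running of the atom-dimer coupling. That mechanism is known in vacuum from the theory of halo nuclei of Hongo and Son [13], and pointlike trimers at a three-body resonance were discussed in Ref. [14].

## General framework

We set $\hbar=m=k_F=1$ and consider one $ab$ pair with the Hamiltonian of Ref. [11],

$$
\begin{aligned}
H={}&\sum_k\Big[\tfrac{k^2}{2}\big(a_k^\dagger a_k+b_k^\dagger b_k+c_k^\dagger c_k\big)+\big(\nu_0+\tfrac{k^2}{4}\big)d_k^\dagger d_k\Big]\\
&+\frac{g_2}{\sqrt V}\sum_{ps}\big(d_p^\dagger a_{p-s}b_s+\text{h.c.}\big)+\frac{g_{AD}}{V}\sum_{pst}d^\dagger_{p-s}c_s^\dagger c_t d_{p-t}.
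\end{aligned}\tag{1}
$$

We work in infinite volume and write $\int_k=\int d^3k/(2\pi)^3$. The renormalized parameters are $a_{AD}$, the $ab$ scattering length $a_2$, and $R=8\pi/g_2^2$. Small $R$ thus means a strong drive. The vacuum dimer has energy $-\kappa^2$, where $\kappa+R\kappa^2/2=1/a_2$. We define

$$
L=\ln\frac2R,\qquad \ell=\ln L,\qquad \eta=\frac{\sqrt3\,\pi}{R\,a_{AD}},\qquad \gamma=\frac{2}{3\sqrt3\,\pi^2}.\tag{2}
$$

**Range of validity.** Fix any $M>0$. We assume $0\le\kappa\le M$ and $\eta\le ML$, and take $L$ sufficiently large. This covers every negative $a_{AD}$, and positive ones up to trimer binding energies of order $M$. We only need energies $E=-z^2$ with $\kappa<z\le z_0$, where $z_0$ depends only on $M$. Constants written $C$, or implied by $\lesssim$, $\asymp$ and $O(\cdot)$, also depend only on $M$.

### Two-body sector in vacuum

Let an energy $x$ be carried by the motion of the pair and by the medium. For $g_{AD}=0$, the closed-channel element of $(H-E)^{-1}$ is then $\frac R2D(x)$ [11,15], where

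$$
D(x)=\frac1{K(x)}=\int_0^\infty\frac{d\nu(t)}{x+t},\qquad K(x)=\sqrt{z^2+x}+\frac R2(z^2+x)-\frac1{a_2}.\tag{3}
$$

The spectral measure $\nu$ is positive. We will use the weights

$$
\theta=\frac{x}{\sqrt{1+x}},\qquad \zeta=\frac1{1+R\sqrt x},\qquad \bar D=\frac\zeta\theta,\qquad w=\frac{(1+x)^{-3/4}}{\zeta}.\tag{4}
$$

From Eq. (3), $K(x)-K(0)\gtrsim1/\bar D(x)$, and $D\asymp\bar D$ for $x\ge1$. Put $r(x)=D(x)-D(x+2)\ge0$. The spectral representation gives, for $j=0,1,2$,

$$
|D^{(j)}(x)|\lesssim x^{-j}\bar D(x),\qquad |r^{(j)}(x)|\lesssim x^{-1-j}(1+x)^{-1/2}.\tag{5}
$$

### Three-body sector in vacuum

With a momentum cutoff $\Lambda$, the definition of $a_{AD}$ in Ref. [11] reads

$$
\lambda\equiv-\frac{2}{Rg_{AD}}=-\gamma\eta+\int_{k<\Lambda}D(\tfrac34k^2)\Big|_{z=\kappa}.\tag{6}
$$

Let $u=\sqrt3k/2$, so that the radial measure is $2\gamma u^2du$. For $k\ge1$ and $-\frac12\le s\le\frac32$,

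$$
-D'(u^2+s)=\frac{1+Ru}{2u^3(1+Ru/2)^2}\,[1+O(1/k)].
$$

Integration produces the large logarithm:

$$
-\int_{k>Q}D'(\tfrac34k^2+s)=\gamma(L-\ln Q)+O(1),\qquad 1\le Q\le1/R.\tag{7}
$$

The energy dependence of the atom-dimer loop is described by

$$
\begin{aligned}
\tau(X)&=\int_k\big[D(\tfrac34k^2+\tfrac32)-D(\tfrac34k^2+\tfrac32+X)\big],\\
\tau'(X)&=\frac1{3\sqrt3\,\pi}\int\frac{d\nu(t)}{\sqrt T},\qquad T=t+X+\tfrac32 .
\end{aligned}\tag{8}
$$

Since $X+\frac32\le T\le(t+\frac32)(1+X)$, we have $\tau'\gtrsim\zeta$, $|\tau''|\lesssim1/(1+X)$ and $\tau'(X)\ge\tau'(0)/\sqrt{1+X}$. Concavity gives $\tau\ge X\tau'$. Together with Eq. (7), these facts yield

$$
\tau'=\gamma L+O(\ln(2+X)),\qquad \tau\gtrsim L\theta,\qquad \tau\gtrsim X\zeta\Big[1+\frac{L}{\ln(2+X)}\Big].\tag{9}
$$

From here on, $\tau,\theta,\zeta,w$ are evaluated at $X$ unless stated otherwise.

## Many-body case

We measure energies from the unperturbed sea, at chemical potential $1/2$. Let $\xi_k$ annihilate a particle ($|k|>1$) or a hole ($|k|<1$) of momentum $k$ and energy $e_k=|k^2-1|/2$. We allow any number of excitations and any total momentum $P$.

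Let $p$ be $P$ minus the momentum of the excitations. Let $y_p$ and $y_h$ be the total energies of the particles and of the holes, and set

$$
y=y_p+y_h,\qquad x=\frac{p^2}{4}+y,\qquad X=\frac{p^2}{6}+y .
$$

On the closed channel the contact term is $g_{AD}A^\dagger A$, where $A=\int_{1<k<\Lambda}\xi_k+\int_{q<1}\xi_q^\dagger$. For large $\Lambda$ we have $g_{AD}<0$. For $E<-\kappa^2$, a Schur complement then shows that $H\ge E$ is equivalent to

$$
\Phi(E)=\lambda-A\,D(x)\,A^\dagger\ge0.\tag{10}
$$

As usual for zero-range forces [8,9], the theory is defined by taking $\Lambda\to\infty$ in the quadratic form $\Phi$. We evaluate it on states with finitely many excitations and bounded, compactly supported amplitudes. The exact ground-state energy $E_0$ is the supremum of those $E<-\kappa^2$ for which $\Phi(E)\ge0$ at every $P$.

**Exchange terms.** For a function $N(p,y_p,y_h)$, let $N_k$ be its value after an excitation $k$ is added, and $N_{kl}$ its value after two are added. For example, $x_k=(p-k)^2/4+y+e_k$. If $\alpha=\int_k\xi_k$ over some set of particle modes, normal ordering gives

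$$
\alpha N\alpha^\dagger=\int_kN_k-\mathcal E[N],\qquad \mathcal E[N]=\int_k\int_l\xi_l^\dagger N_{kl}\,\xi_k.\tag{11}
$$

The Cauchy-Schwarz inequality with weights $e_k/e_l$ gives

$$
\pm\mathcal E[N]\le\int_ke_k\,\xi_k^\dagger\Big(\int_l\frac{|N_{kl}|}{e_l}\Big)\xi_k\le y_p\int_l\frac{|N_l|}{e_l}.\tag{12}
$$

The first inequality holds for any symmetric kernel. For hole modes, $y_h$ replaces $y_p$.

**Phase space.** For either kind of mode, put $n_k=e_k+(p-k)^2$. Then $x_k\asymp X_k\asymp y+n_k$ and $1+X_k\asymp1+X+k^2$. We call $X$ *small* if $X\le1/24$. In that case $|p|\le1/2$ and $n_k\gtrsim1+k^2$.

For any $p$, the set $\{|k|<2,\ n_k\le s\}$ has volume $O(s^2)$. Indeed, for small $s$ it lies in a shell of thickness $O(s)$ and in a ball of radius $\sqrt s$. Also, the angular average of $1/n_k$ is $O(\ln(2+1/e_k))$. With a prime denoting the restriction $e_k\ge L^{-6}$, we obtain, uniformly in $p$,

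$$
\int_{k<2}n_k^{-3/2}\lesssim1,\quad \int_{k<2}\frac{1}{(y+n_k)^{2}}\lesssim\ln\Big(2+\frac1y\Big),\quad \int'_{k<2}\frac1{n_k^2}\lesssim\ell,\quad \int'_{k<2}\frac1{e_kn_k}\lesssim\ell^2.\tag{13}
$$

**Ladder functions.** From now on $k,l$ label particles and $q$ labels holes. The inverse in-medium atom-dimer $T$-matrix, the dimer self-energy and the trimer self-energy are, in our normalization,

$$
\phi(p,y)=\lim_{\Lambda\to\infty}\Big[\lambda-\int_{k<\Lambda}D(x_k)\Big],\qquad \Sigma=\int_q\frac1{\phi_q},\qquad \Pi=\int_kD(x_k)^2\,\Sigma_k.\tag{14}
$$

We write $\phi_0,\Sigma_0,\Pi_0$ for their values at $p=y=0$.

For particles, $x_k=X-\frac12+\frac34(k-p/3)^2$. Split $D(x_k)=D(x_k+2)+r(x_k)$ and extend the first integral over the Fermi ball. Recentring the cutoff sphere has no effect as $\Lambda\to\infty$. Hence $\phi=\phi_0+\tau+\Delta$, where $\Delta$ is

$$
\int_qD\big(X+\tfrac32+\tfrac34(q-p/3)^2\big)-\int_kr(x_k)
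$$

minus its value at $p=y=0$.

Differentiating under the integrals and using Eqs. (5) and (13) gives

$$
|\nabla_p\Delta|\lesssim1,\qquad |\nabla_p^2\Delta|\lesssim\ln(2+1/y),\qquad |\partial_y\Delta(0,y)|\lesssim\frac1{1+y}.
$$

Here $\nabla_p^2$ denotes any second derivative. For small $X$ these second derivatives are bounded. Since $\Delta$ is even in $p$, it follows that

$$
\phi=\phi_0+\tau+O(\theta),\qquad |\nabla_p\phi|\lesssim\tau/\sqrt X.\tag{15}
$$

Suppose that $\phi_0\ge0$, so that $\phi\gtrsim\tau$. Concavity of $\tau$ and Eqs. (4) and (9) imply

$$
\frac1{\tau(X_q)}\lesssim\frac{1+n_q^{-1}}{\tau(1+X)},\qquad \frac1{\tau(1+X)}\lesssim\frac wL,\qquad w(X_k)\bar D(x_k)^2\lesssim\frac{\zeta\,(1+x_k^{-2})}{(1+X+k^2)^{7/4}}.\tag{16}
$$

Thus $\Sigma$ and $|\nabla_p\Sigma|$ are $O(w/L)$. For small $X$, this makes $\Pi$ and $|\nabla_p\Pi|$ of order $1/L$ at most. For small $X$ we also have $\phi_q\gtrsim L$ and $|\nabla_p^2\phi_q|\lesssim L+\ln(2+1/e_q)$, so $|\nabla_p^2\Sigma|\lesssim1/L$. Both self-energies are even in $p$ and decrease with $y$. Therefore

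$$
\Sigma\le\Sigma_0+\frac CL\min(X,1)\quad(\text{all }X),\qquad \Pi\le\Pi_0+\frac CL\sqrt X\quad(\text{small }X).\tag{17}
$$

We will show that $E_0$ is controlled by two scalar functions,

$$
G_D(E)=K(0)-\Sigma_0,\qquad G_T(E)=\phi_0-\Pi_0.\tag{18}
$$

The dimer equation of Ref. [11] is $G_D=0$. Its trimer equation is $\phi_0=0$, which omits $\Pi_0$.

### Trimer in medium

Take $P=0$ and let $|0\rangle$ be the state without excitations. Since $\langle0|\Phi|0\rangle=\phi_0$ decreases strictly with $E$, the condition $\phi_0\le0$ implies $E_0\le E$.

For $\phi_0>0$ we add one p-h pair, as in the molecular ansatz of Refs. [5,6]:

$$
\chi=|0\rangle+\int_k\int_q\chi_{kq}\,\xi_q^\dagger\xi_k^\dagger|0\rangle,\qquad \chi_{kq}=\frac{D(x_k)}{\phi_{kq}} .
$$

Excitations are here added to $p=y=0$. A cutoff on $k$ is understood, and the bounds below allow it to be removed. Equation (11) gives

$$
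\langle\chi|\Phi|\chi\rangle=G_T-\int_kD(x_k)\Big(\int_q\chi_{kq}\Big)^2+\int_q\int_k\int_l\chi_{kq}\chi_{lq}D(x_{klq}).\tag{19}
$$

To bound the last term, use $D(x_{klq})\lesssim(kl)^{-1/2}(1+1/x_{klq})$. By Eq. (9), $\chi_{kq}\lesssim L^{-1}k^{-3}\ln k$ for $k\ge2$. For $k<2$ we have $\chi_{kq}\lesssim L^{-1}[e_q+e_k+(k+q)^2]^{-1}$. Hence $\int_kk^{-1/2}\chi_{kq}\lesssim1/L$.

The factor $1/x_{klq}$ is bounded unless $k,l<2$. In that region we use $2\chi_{kq}\chi_{lq}\le\chi_{kq}^2+\chi_{lq}^2$ and Eq. (13), which give at most $CL^{-2}\int_q\ln(2+1/e_q)$. The last term of Eq. (19) is therefore $O(L^{-2})$, and

$$
G_T(E)<-C/L^2\quad\Longrightarrow\quad E_0\le E.\tag{20}
$$

### Dimer in medium

The one-hole state $\chi=\int_q\phi_q^{-1}\xi_q^\dagger|0\rangle$ represents the Chevy ansatz [2,9]. It gives $\langle\chi|\Phi|\chi\rangle=\Sigma_0-D(0)\Sigma_0^2=D(0)\Sigma_0G_D$. Hence

$$
G_D(E)<0\quad\Longrightarrow\quad E_0\le E.\tag{21}
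$$

### Lower bound to all particle-hole orders

We now prove a converse to Eqs. (20) and (21):

$$
\phi_0>0,\qquad G_D(E)\ge\frac{\ell^7}{L^3},\qquad G_T(E)\ge\frac{\ell^7}{L^2}\quad\Longrightarrow\quad E_0\ge E.\tag{22}
$$

The idea is to complete squares using self-energies slightly larger than $\Sigma$ and $\Pi$. Define $F_D=K(x)-u_D$ and $F_T=\phi-u_T$, where

$$
\begin{aligned}
u_D&=\Sigma+w\Big[\frac{\ell^6}{L^3}+\frac{\ell^5}{L^2}\min(X,1)+\frac{\ell^3}{L}\,y_h\Big],\\
u_T&=\Pi_0+\frac{\ell^6}{L^2}+\frac{\ell^5}{L}\big(\sqrt X+X\zeta\big)+y_p\Big[\min\big(\tfrac9{10}\tau',\,\ell\zeta\big)+\frac{\ell^3}{\sqrt{1+X}}\Big].
\end{aligned}\tag{23}
$$

The terms with $y_h$ and $y_p$ absorb exchange. They vanish, respectively, on the one-particle and one-hole intermediate states that determine $\Pi_0$ and $\Sigma_0$. This is why the bound remains accurate at second order.

Both $F_D$ and $F_T$ are positive. For $F_D$, use Eq. (17), the bound $K(x)-K(0)\gtrsim1/\bar D(x)$, and $\min(X,1)+Xw\lesssim1/\bar D(x)$. For $F_T$, use Eqs. (9) and (15), together with $y_p\tau'\le\tau$ and $\ell^5\sqrt X/L\le L^{-2}+C\ell^{10}\theta$. Under the hypotheses of Eq. (22) we find

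$$
F_D\gtrsim L^{-3}+1/\bar D(x),\qquad F_T\gtrsim L^{-2}+\tau.\tag{24}
$$

Modes near the Fermi surface need separate treatment, as they do in Ref. [10]. Write $A=\alpha+\beta^\dagger+S$, where $\alpha=\int_k'\xi_k$, $\beta=\int_q'\xi_q$, and $S$ contains the modes with energy below $L^{-6}$.

The anticommutation relations give $\|S\|\lesssim L^{-3}$. Divide the Fock space into shells of unit width in $\sqrt{1+X}$. The operator $S$ connects only equal or neighbouring shells, over which $w$ changes by a bounded factor. Hence $\|w^{-1/2}S^\dagger w^{1/2}\|\lesssim L^{-3}$.

Given $\chi$, put $\psi=DA^\dagger\chi$ at finite $\Lambda$. Then $\langle ADA^\dagger\rangle_\chi=2\,\mathrm{Re}\langle\psi|A^\dagger\chi\rangle-\langle K\rangle_\psi$, and

$$
\begin{aligned}
2|\langle\psi|\alpha^\dagger\chi\rangle|&\le\langle F_D\rangle_\psi+\langle\alpha F_D^{-1}\alpha^\dagger\rangle_\chi,\\
2|\langle\psi|\beta\chi\rangle|&\le\langle\beta F_T^{-1}\beta^\dagger\rangle_\psi+\langle F_T\rangle_\chi,\\
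2|\langle\psi|S^\dagger\chi\rangle|&\le L^{-3}\langle w\rangle_\psi+CL^{-3}\langle w^{-1}\rangle_\chi .
\end{aligned}
$$

Write $F_D^{-1}=D+W$, with $W=u_DD/F_D\ge0$. Add the three inequalities, apply Eq. (11) and let $\Lambda\to\infty$. Since $\int_k'D(x_k)\le\int_kD(x_k)$, we obtain $\Phi\ge0$ provided that

$$
\beta F_T^{-1}\beta^\dagger+L^{-3}w\le u_D,\tag{25}
$$

$$
\int_k'W_k-\mathcal E[D+W]+CL^{-3}w^{-1}\le u_T.\tag{26}
$$

#### Hole terms

The direct part of $\beta F_T^{-1}\beta^\dagger$ exceeds $\Sigma$ by at most $C\int_q'(u_T)_q/\tau(X_q)^2$.

For small $X$, we have $X_q\asymp1$ and $(u_T)_q\lesssim\ell^5/L+\ell^3X$. The excess is then $O(\ell^5/L^3+\ell^3X/L^2)$.

For other $X$, we have $(u_T)_q\lesssim\ell^3(1+X)\zeta$. By Eqs. (9), (13) and (16), the excess is at most

$$
\frac{C\ell^4(1+X)\zeta}{\tau(1+X)^2}\lesssim\frac{\ell^4w}{L^2}.
$$

By Eqs. (12), (13) and (16), the exchange part is $O(\ell^2y_hw/L)$. Each of these errors, and also $L^{-3}w$, has at least one power of $\ell$ fewer than the matching term of $u_D$. This proves Eq. (25).

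#### Particle terms

Adding a particle does not change $y_h\le X$, so $(u_D)_k\lesssim(1+\ell^3X)\,w(X_k)/L$. Equations (16) and (24) then give

$$
W_k\lesssim\frac{1+\ell^3X}{L}\,\frac{\zeta\,(1+x_k^{-2})}{(1+X+k^2)^{7/4}} .
$$

If $X$ is not small, Eq. (13) yields $\int_k'W_k\lesssim\ell^4X\zeta/L$.

For small $X$, write $W=u_DD^2+u_D^2D^2/F_D$. The second term integrates to $O((1+\ell^6X)/L^2)$. In the first, the part $\Sigma$ of $u_D$ contributes at most $\Pi$. With Eq. (17),

$$
\int_k'W_k\le\Pi_0+C\Big(\frac{\ell^5}{L^2}+\frac{\ell^3\sqrt X}{L}\Big).
$$

For the exchange term, split $D+W=D(x+2)+(r+W)$. Where $x_k\le1$, both $X$ and $k$ are bounded, and $(r+W)_k\le1/(F_D)_k\lesssim1/n_k$. Where $x_k\ge1$,

$$
(r+W)_k\lesssim(1+X+k^2)^{-3/2}+\ell^3\zeta\,k^{-3/2}/L.
$$

Equations (12) and (13) therefore give

$$
\pm\mathcal E[r+W]\lesssim y_p\Big[\frac{\ell^2}{\sqrt{1+X}}+\frac{\ell^4\zeta}{L}\Big].
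$$

The remaining term, $\mathcal E[D(x+2)]$, is not parametrically small at momenta above $1/R$, so we need an explicit constant. We adapt the even-odd splitting of Moser and Seiringer [8] to each spectral component of $D$.

Let $p_0,y_0$ be the values of $p,y$ with both exchanged particles removed. Put $k'=k-p_0/4$ and $l'=l-p_0/4$. The kernel is $\int d\nu(t)/(U+Y)$, where

$$
U=t+1+y_0+\tfrac18p_0^2+\tfrac34(k'^2+l'^2),\qquad Y=\tfrac12\,k'\!\cdot l',\qquad |Y|\le U/3 .
$$

Its even part is $\int_0^\infty ds\,e^{-sU}\cosh(sY)$. This is a positive-definite kernel, because $e^{-sU}$ factorizes and powers of $k'\cdot l'$ are positive definite. It can be dropped from the left side of Eq. (26).

For the odd part, let $X$ refer to the state containing $k$ but not $l$. Then $X=y_0+\frac18p_0^2+\frac23k'^2-\frac12$. With $T$ as in Eq. (8) and $b^2=4T/3$,

$$
k'^2\le\tfrac32(X+\tfrac12)\le\tfrac32T,\qquad U\ge\tfrac34(l'^2+b^2),\qquad \frac{|Y|}{U^2-Y^2}\le\frac{|k'|\,|l'|}{(l'^2+b^2)^2}.
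$$

We apply Eq. (12) with $1/e_l=2/l^2+1/(l^2e_l)$. The odd kernel is at most $1/T$, so the second piece contributes $O(\ell D(X+\frac32))=O(\ell/\sqrt{1+X})$.

In the first piece, replace $s/(s^2+b^2)^2$, where $s=|l'|$, by its maximum value for $s<b/\sqrt3$. The resulting function is nonincreasing, and its integral over $s>0$ is $3/(16b^2)+3/(8b^2)=9/(16b^2)$. By the rearrangement inequality, its three-dimensional integral against $1/l^2$ is largest at $p_0=0$. The first piece is therefore at most

$$
\int d\nu(t)\,\frac{27|k'|}{64\pi^2T}\le\frac{243}{64\sqrt2\,\pi}\,\tau'<\frac9{10}\,\tau' .
$$

The same integral is also $O(\sqrt{1+X}\,D(X+\frac32))=O(\zeta)$. Hence

$$
-\mathcal E[D(x+2)]\le y_p\Big[\min\big(\tfrac9{10}\tau',\,C\zeta\big)+\frac{C\ell}{\sqrt{1+X}}\Big].
$$

Finally, $w^{-1}\le1+X\zeta$ and $y_p\le X$. For large $L$ the sum of all these bounds is at most $u_T$. This proves Eq. (26), and with it Eq. (22).

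### Ground-state energy

Equations (6) and (7) give $\phi_0=\gamma[L(z^2-\kappa^2-\frac12)-\eta]+O(1)$. Thus $\phi_0$, $G_D$ and $G_T$ are all positive at a sufficiently large fixed $z$.

Now raise $E$. Both self-energies increase, so $G_D$ decreases at a rate $\gtrsim1$ and $G_T$ at a rate $\gtrsim L$. Let $E_*$ be the first energy at which one of them vanishes. It lies below $-\kappa^2$, where $K(0)=0$, and $\phi_0>G_T\ge0$ up to that point.

Equation (22) applies at $E_*-C\ell^7/L^3$. If $G_D(E_*)=0$, Eq. (21) gives $E_0\le E_*$. If $G_T(E_*)=0$, consider $E=E_*+C/L^3$. Either $E\ge-\kappa^2$, or $\phi_0\le0$, or Eq. (20) applies. In each case $E_0\le E$. We conclude that

$$
\boxed{\,E_*-C\,\frac{(\ln L)^7}{L^3}\le E_0\le E_*+\frac{C}{L^3}\,}\tag{27}
$$

uniformly for $0\le\kappa\le M$ and $\eta\le ML$. No state with more p-h pairs, a larger cluster or a different total momentum can lower the energy by more than this error.

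### Crossover

We now evaluate the three quantities in Eq. (18). At $z=\kappa$, substitute $s=\sqrt{\kappa^2+x}$ in Eqs. (6) and (14). With $s_1=\sqrt{\kappa^2+1/4}$,

$$
\frac{\phi_0}\gamma+\eta=\int_\kappa^\infty\frac{2s\,\big[\sqrt{s^2-\kappa^2}-\Theta(s-s_1)\sqrt{s^2-\kappa^2+1/2}\,\big]}{(s-\kappa)\,[1+R(s+\kappa)/2]}\,ds .
$$

At $R=0$ the integrand behaves as $-1/(2s)+O(s^{-2})$. The $R$-dependent factor may therefore be replaced by a sharp cutoff at $s=2/R$, with error $O(RL)$. For $u=\sqrt{s^2-\kappa^2+v^2}$, a primitive of $2su/(s-\kappa)$ is

$$
(s+2\kappa)u+(\kappa^2+v^2)\ln(s+u)-2\kappa v\ln\Big[\kappa+\frac{v(v+u)}{s-\kappa}\Big].
$$

We use it with $v=0$ and $v=1/\sqrt2$, and restore the dependence on $z$ through Eq. (7). The result is

$$
\phi_0/\gamma=-\eta-\tfrac12L+f(\kappa)+[L+O(1)](z^2-\kappa^2)+O(RL),\tag{28}
$$

where

$$
\begin{aligned}
f(\kappa)={}&\tfrac{\sqrt3}2(s_1+2\kappa)+\big(\kappa^2+\tfrac12\big)\ln\big(s_1+\tfrac{\sqrt3}2\big)-\kappa^2\ln\kappa-\tfrac14-\tfrac12\ln2\\
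&-\sqrt2\,\kappa\,\ln\frac{\kappa+(2+\sqrt6)(s_1+\kappa)}{\kappa+1/\sqrt2}.
\end{aligned}\tag{29}
$$

For bounded $\phi_0$, Eqs. (9) and (15) give $\phi(q,e_q)=\gamma L(\frac12-\frac13q^2)+O(1)$. Thus

$$
\Sigma_0=\frac\sigma L+O(L^{-2}),\qquad \sigma=\frac{9\sqrt3}{4}\Big[\sqrt{\tfrac32}\,\ln(\sqrt2+\sqrt3)-1\Big]\approx1.574.\tag{30}
$$

For larger $\phi_0$ this expression is an upper bound.

Next let $0\le\phi_0\lesssim1$ and $z=\kappa+O(1/L)$. The same estimates give

$$
\Big|\frac1\phi-\frac1{\gamma LX}\Big|\lesssim\frac{1+X\ln(2+X)}{LX\tau}.
$$

By Eqs. (13) and (16), this error contributes $O(L^{-2})$ to $\Pi_0$. Setting $R=0$ and $z=\kappa$ in $D(x_k)$ makes a relative error $O(L^{-1}+\min(1,Rk))$, which also contributes $O(L^{-2})$. The remaining denominator is $X_{kq}=(2k^2-q^2+k\cdot q)/3$, and the integral over $q$ is elementary. We obtain

$$
\Pi_0=\frac{\gamma B(\kappa)}{L}+O(L^{-2}),\qquad B(\kappa)=\frac{81}{32}\int_1^\infty\frac{k\,[J(k)-J(2k)]\,dk}{\big(\sqrt{\kappa^2+\frac34k^2-\frac12}-\kappa\big)^2},\tag{31}
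$$

where

$$
J(k)=k-\frac{k^2-1}2\ln\frac{k+1}{k-1}=\sum_{n\ge0}\frac{2\,k^{-2n-1}}{(2n+1)(2n+3)} .
$$

The series shows that $J(k)-J(2k)\ge1/(3k)$, so $B(\kappa)>0$.

The variational crossing $(\eta_v,E_v)$ of Ref. [11] is defined by $\phi_0=G_D=0$. The difference $\phi-\phi_0$ does not depend on $\eta$, so we may first set $\phi_0=0$ and solve $K(0)=\Sigma_0$ for $z$. A root exists by continuity, and every root satisfies $z=\kappa+\sigma/L+O(L^{-2})$. Equation (28) then determines $\eta_v$. We claim that the exact transition is at

$$
\boxed{\,\eta_c=\eta_v-\frac{B(\kappa)}{L}\,}\tag{32}
$$

To prove this, put $\eta=\eta_c+\delta$ and $E=E_v-\omega$, with $|\delta|\le1$ and $|\omega|\lesssim1/L$. By Eq. (7), $\phi_0=\gamma(B/L-\delta+L\omega)+O(|\omega|)$. Whenever this is nonnegative, Eq. (31) gives

$$
G_T=\gamma(L\omega-\delta)+O(|\omega|+L^{-2}).
$$

Also $|\partial_\eta\Sigma_0|\lesssim L^{-2}$. Hence $G_D=O(|\delta|L^{-2}+L^{-3})$ at $\omega=0$, and $G_D$ grows with $\omega$ at a rate $\gtrsim1$. Positivity of both functions thus amounts to $\omega>\max(\delta,0)/L$, up to $O(|\delta|L^{-2}+L^{-3})$. Equation (27) becomes

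$$
E_0(\eta_c+\delta)=E_v-\frac{\max(\delta,0)}{L}+O\Big(\frac{|\delta|}{L^2}+\frac{\ell^7}{L^3}\Big).\tag{33}
$$

Define the atom-dimer contact by $\mathcal C=-L\,\partial E_0/\partial\eta$, using either one-sided derivative. By Eq. (7), a vacuum trimer with binding energy of order one has $\mathcal C=1+O(1/L)$.

The form $\Phi$ is jointly concave in $(\eta,E)$, so $E_0$ is concave in $\eta$. Its slope at $\eta_c+\delta$ lies between the slopes of the chords from $\eta_c$ to $\eta_c+\delta$ and from $\eta_c+\delta$ to $\eta_c+2\delta$. For $0<|\delta|\le\frac12$, Eq. (33) therefore gives

$$
\boxed{\,\mathcal C(\eta_c+\delta)=\Theta(\delta)+O\Big(\frac1L+\frac{(\ln L)^7}{L^2|\delta|}\Big)\,}\tag{34}
$$

The contact is nondecreasing in $\eta$, so the step is never reversed. Its width is $O(\ell^7/L^2)$, much less than the shift in Eq. (32). The variational crossing therefore lies inside the exact trimer regime.

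Inserting $z=\kappa+\sigma/L+O(L^{-2})$ into Eq. (28) and restoring $k_F$, we find the phase boundary

$$
\boxed{\,\frac1{k_Fa_{AD}^{\,c}}=\frac{k_FR}{\sqrt3\,\pi}\Big[-\frac12\ln\frac2{k_FR}+f\Big(\frac{\kappa}{k_F}\Big)+2\sigma\frac{\kappa}{k_F}+O(1/L)\Big]\,}\tag{35}
$$

For any fixed $k_Fa_2>0$, this is negative once $k_FR$ is small enough. The leading term states that the trimer level has reached the Fermi surface, as a closed-channel molecule does at a narrow resonance [6,7].

#### Unitary dimer limit

At $\kappa=0$ we have $z^2=\sigma^2/L^2+O(L^{-3})$, and one more order is explicit:

$$
\eta_c=-\frac L2+\frac{\sqrt3-1}4+\frac12\ln\frac{1+\sqrt3}{4}+\frac{\sigma^2-B(0)}L+O(L^{-2}).\tag{36}
$$

The bound $J(k)-J(2k)\ge1/(3k)$ gives $B(0)\ge\frac98\sqrt{3/2}\,\ln(\sqrt2+\sqrt3)>1.57$, while $\sigma^2\approx2.48$. Dressing the trimer thus lowers the variational $1/L$ coefficient by more than 60%.

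#### Case $\eta\ge\eta_c+1$

This range includes almost the whole interval $\eta_c<\eta<0$, where the Cooper-pair interpretation was proposed. Let $N_Q$ count the $c$ atoms with momentum above $Q$, where $2\le Q\le1/R$. We add $hN_Q$ to the Hamiltonian, with $h=1/(2L)$.

The proof of Eq. (27) needs two changes. First, when splitting $D$, we compute $x$ without the shifts of the one or two integrated particles. This replaces $r(x)$ by $D(x+h')-D(x+2)$, with $h'\in\{0,h,2h\}$, which still obeys Eq. (5). Second, in the odd kernel we keep the unshifted weights $e_k$, and $X$ is displaced by at most $h$. This changes $\tau'$ by $O(h/(1+X))$, which the last term of $u_T$ absorbs.

Let $E_*$ denote the value at $h=0$, and consider

$$
E=E_*+h\Big[1-\frac{\ln Q+C_1}{L}\Big].
$$

We may assume that the bracket is positive, since otherwise Eq. (37) below is trivial. By Eq. (7), the perturbation raises $\phi_0$ by $\gamma h[L-\ln Q+O(1)]$. At the energy $E$ we therefore have $\phi_0\ge h(\gamma C_1-C)$. For a large enough constant $C_1$ this exceeds $\Pi_0=O(1/L)$, so $G_T>0$.

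Equation (33) and monotonicity in $\eta$ give $E\le E_v-1/(2L)+O(L^{-2})$. Hence $K(0)-\sigma/L\gtrsim1/L$, and $G_D>0$ by Eq. (30).

Equation (27) now implies $E_0(h)\ge E-C\ell^7/L^3$. The energy is concave in $h$, so the Hellmann-Feynman value $\langle N_Q\rangle=\partial_hE_0|_{0^+}$ is at least $[E_0(h)-E_0(0)]/h$. Thus

$$
\boxed{\,\langle N_Q\rangle\ge1-\frac{\ln(Q/k_F)+C}{L}\,}\tag{37}
$$

Taking $Q=k_Fe^{\sqrt L}$, we see that at least $1-o(1)$ atoms lie far above the Fermi surface on average. A Cooper pair would place its $c$ atom near $k_F$. Here the bound atom has a wavelength much shorter than the interparticle spacing, even when $a_{AD}<0$.

## Summary and conclusions

We have bounded the exact ground-state energy of the driven three-component model from both sides, for any number of p-h excitations and any total momentum. At strong drive the bounds agree through order $1/L^2$. To this order the dimer equation of Ref. [11] is exact, while its trimer equation must be corrected by $\Pi_0$.

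The exact ground state shows a step in the atom-dimer contact at the position given by Eq. (35). This step is displaced from the variational crossing, in favour of the trimer, by the amount in Eq. (32). The trimer beyond it is compact, including at negative $a_{AD}$.

These statements are asymptotic. We have not evaluated the constants, so they do not certify numerical values at $k_FR=0.1$, the value used in Ref. [11]. We have confined the step to a window of relative width $O((\ln L)^7/L^3)$ in $1/a_{AD}$, but we have not proved that the contact is strictly discontinuous inside it.

## References

[1] L. D. Landau, Phys. Z. Sowjetunion **3**, 664 (1933).

[2] F. Chevy, Phys. Rev. A **74**, 063628 (2006).

[3] P. Massignan, M. Zaccanti and G. M. Bruun, Rep. Prog. Phys. **77**, 034401 (2014).

[4] N. Prokof'ev and B. Svistunov, Phys. Rev. B **77**, 020408(R) (2008).

[5] C. Mora and F. Chevy, Phys. Rev. A **80**, 033607 (2009); M. Punk, P. T. Dumitrescu and W. Zwerger, Phys. Rev. A **80**, 053605 (2009).

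[6] C. Trefzger and Y. Castin, arXiv:1112.4364.

[7] P. Massignan, arXiv:1112.1029; R. Qi and H. Zhai, arXiv:1112.1282.

[8] T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017); arXiv:1807.00739.

[9] M. Griesemer and U. Linden, arXiv:1805.07229.

[10] D. Mitrouskas, arXiv:2012.09621.

[11] R. Slowinski, G. Servignat, F. Chevy and C. Lobo, arXiv:2605.18405.

[12] O. Hryhorchak and V. Pastukhov, arXiv:2607.20075.

[13] M. Hongo and D. T. Son, Phys. Rev. Lett. **128**, 212501 (2022), arXiv:2201.09912.

[14] Y. Nishida, D. T. Son and S. Tan, Phys. Rev. Lett. **100**, 090405 (2008), arXiv:0711.1562.

[15] V. Gurarie and L. Radzihovsky, Ann. Phys. (N.Y.) **322**, 2 (2007).
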